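\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\cD{\mathcal{D}}
\def\id{\operatorname{id}}
\def\Frac{\operatorname{Frac}}

\begin{document}

\title[Differential fields with free operators: a short proof]{A short proof that differential fields\\ with free operators have a model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Le\'on S\'anchez and Moosa that, in characteristic zero, fields with commuting derivations and with free operators commuting with them have a model companion.
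The Taylor morphism replaces the differential Hensel's Lemma, and the specialisation of one irreducible polynomial replaces the theory of characteristic sets.
No result about differentially closed fields is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Derivations, endomorphisms and many other additive operators on a field $K$ arise as the co-ordinates of a homomorphism $K\to B\otimes_kK$, where $B$ is a fixed finite algebra over a base field $k$.
Moosa and Scanlon~\cite{MS} called such operators {\em free}, and constructed a model companion for them in characteristic zero.
Le\'on S\'anchez and Moosa~\cite[Corollary~6.4]{LM} then proved that {\em there is still a model companion if the fields carry in addition $m$ derivations, required to commute with each other and with the free operators}.
Special cases are McGrail's theorem on partial differential fields~\cite{mcgrail} and Le\'on S\'anchez's on partial differential fields with an automorphism~\cite{LS}.
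We give a new and elementary proof of the theorem of~\cite{LM}, under exactly the same hypotheses.
It is completed in~$\S$\ref{closed}.

We know of no earlier proof in this generality other than the original one.
Dobrowolski and Le\'on S\'anchez~\cite{DL}, extending the method of kernels of Pierce~\cite{pierce}, treat much more general commutation rules, but only for local algebras and hence without automorphisms.
For other recent companionability results see~\cite{gogolok,mohamed}.

The proof has two parts.
The first is to extend partially defined operators so that they still commute with the derivations.
In~\cite{LM} this is done one element at a time, by a differential Hensel's Lemma that rests on the linearisation of coherent sets, on work of Rosenfeld, and on fundamental systems of solutions of linear equations.
We instead forget the derivations and extend the operators to a pure field $\Omega$.
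Acting coefficientwise on $\Omega[[w_1,\dots,w_m]]$, they automatically commute with the partial derivatives, and the Taylor morphism carries the original data into this ring.
This is Proposition~\ref{extension}.

The second part is to find first-order conditions under which a system of equations is solvable in some extension.
In~\cite{LM} the existentially closed models are first described in terms of prolongations of irreducible differential varieties.
That description is then made first-order using characteristic sets, Rosenfeld's criterion for their definability, and quantifier elimination for differentially closed fields.
We instead start from one solution and specialise its parameters.
After localisation, the differential ring generated by the solution is the co-ordinate ring of a hypersurface, in possibly infinitely many variables.
The only irreducibility that has to be preserved is therefore that of a single ordinary polynomial, and flatness does the rest.
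This is Theorem~\ref{special}.

The tools are all known, and their sources are given in Remarks~\ref{creditstructure} and~\ref{credittaylor}; what is new is the way they are combined.
Nothing is quoted from~\cite{LM} or~\cite{MS} except definitions.
Besides textbook commutative algebra and model theory we assume only the Ritt--Raudenbush basis theorem.
In~$\S$\ref{complements}, which is not part of the proof, we show that even this can be avoided, and we recover the geometric description of the existentially closed models.
The differential Hensel's Lemma of~\cite{LM} is bypassed rather than reproved.

\bigskip
\section{Some Preliminaries on Differential Domains}
\label{prelims}

\noindent
Fix a field $k$ of characteristic zero and an integer $m\geq0$.
All rings are commutative unital $k$-algebras, and all homomorphisms and derivations are $k$-linear.
A {\em $\Delta$-ring} is a ring with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$.
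We write $\Theta=\{\delta^\nu:\nu\in\mathbb N^m\}$ for the monoid they generate, and $R\{a\}=R[\Theta a]$ for the $\Delta$-ring generated over $R$ by a tuple $a$.
Tuples are finite.
Localisations and tensor products of $\Delta$-rings are $\Delta$-rings, by the quotient and product rules.
The result of applying a homomorphism $s$ to the coefficients of a polynomial $p$ is denoted by $p^s$.

The Ritt--Raudenbush theorem~\cite[$\S$III.4]{kolchin} says that every radical $\Delta$-ideal of the $\Delta$-polynomial ring $k\{x\}$ is the radical of a finitely generated $\Delta$-ideal.
Applied to the ideal of a tuple $c$, it gives:

\begin{fact}
\label{basis}
For every $\Delta$-domain $k\{c\}$ there are finitely many $\Delta$-polynomials over $k$ whose common zeros in any $\Delta$-field $F$ are exactly the images of $c$ under the $\Delta$-homomorphisms $k\{c\}\to F$.
\end{fact}

About flatness we need only the following.
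Free modules and localisations are flat; flatness is transitive and preserved by base change; and a nonzero element of a domain is a non-zero-divisor in every flat algebra over that domain.

\begin{definition}
Let $R\subseteq A$ be domains.
A {\em presentation} $(Y,z,f,g)$ of $A$ over $R$ consists of
\begin{itemize}
\item a possibly infinite set $Y\subseteq A$, algebraically independent over $R$,
\item an element $z\in A$, algebraic over $\Frac R[Y]$, whose monic minimal polynomial $f$ lies in $R[Y][Z]$, and
\item a nonzero $g\in R[Y]$ such that $A\subseteq R[Y,z,1/g]$.
\end{itemize}
\end{definition}

Given a presentation, division by the monic polynomial $f$ shows that
\begin{equation}
\label{hyper}
A[1/g]=R[Y,z,1/g]\cong R[Y,1/g][Z]/(f),
\end{equation}
and this is a free module of positive rank over $R[Y,1/g]$.

\begin{lemma}
\label{structure}
Suppose $R\subseteq R\{a\}$ are $\Delta$-domains.
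Then $R\{a\}$ has a presentation $(Y,z,f,g)$ over $R$.
Moreover, for every sufficiently large tuple $c$ from $R$, the same $(Y,z,f,g)$ is a presentation of $k\{c,a\}$ over $k\{c\}$.
\end{lemma}

\begin{remark}
\label{creditstructure}
This is Tressl's structure theorem~\cite{tressl}, see also~\cite[Statement~5]{trushin}, combined with the primitive element theorem.
We prove it directly, working with the leaders of a tuple as in~\cite{pierce}.
The consequences in Corollary~\ref{generic} occur in the proofs of Theorems~6 and~15 of Trushin~\cite{trushin}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{structure}]
Let $x$ be a tuple of indeterminates of the same length as $a$.
List the variables $\delta^\nu x_i$ as $v_1<v_2<\cdots$ according to the lexicographic order on $(|\nu|,i,\nu)$.
For $\delta\in\Delta$ we have $v<\delta v$, and $v<v'$ implies $\delta v<\delta v'$.
Let $u_n$ be the value of $v_n$ at $a$.
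Call $v_n$ a {\em leader} if $u_n$ is algebraic over $R[u_1,\dots,u_{n-1}]$, and let $Y$ be the set of those $u_n$ for which $v_n$ is not a leader.
Then $Y$ is algebraically independent over $R$, and every $u_n$ is algebraic over $E:=\Frac R[Y]$.

A subset of $\mathbb N^m$ has only finitely many minimal elements in the product order (Dickson's Lemma).
So there is an $N$ such that every leader has the form $\theta v_j$, with $\theta\in\Theta$, $j\leq N$ and $v_j$ a leader.
For each leader $v_j$ with $j\leq N$, an equation of least degree for $u_j$ over $R[u_1,\dots,u_{j-1}]$ gives $p_j\in R[v_1,\dots,v_j]$ such that $p_j(a)=0$ and $\frac{\partial p_j}{\partial v_j}(a)\neq0$.
Let $h$ be the product of these nonzero elements.
For $\theta\neq1$, the chain rule and induction on the order of $\theta$ give
\begin{equation}
\label{chain}
\theta p_j=\frac{\partial p_j}{\partial v_j}\,\theta v_j+\big(\text{a polynomial in the variables preceding }\theta v_j\big).
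\end{equation}
Hence for each $n>N$, either $u_n\in Y$ or $hu_n\in R[u_1,\dots,u_{n-1}]$.
By induction on~$n$,
$$R\{a\}\subseteq R[Y,u_1,\dots,u_N,1/h].$$

Let $z$ be a primitive element of the finite field extension $E[u_1,\dots,u_N]$ of $E$.
After multiplying $z$ by a nonzero element of $R[Y]$, we may assume that it lies in $R[Y,u_1,\dots,u_N]$ and that its minimal polynomial $f$ lies in $R[Y][Z]$.
Write $u_1,\dots,u_N,1/h$ as polynomials in $z$ over $E$, and let $g\in R[Y]$ be a common denominator of their coefficients.
Then $R\{a\}\subseteq R[Y,z,1/g]$, as required.

Finally, suppose $c$ contains the finitely many elements of $R$ that occur as coefficients in the $p_j$, in $f$ and $g$, and in the expressions just chosen for $z,u_1,\dots,u_N,1/h$.
The identities~(\ref{chain}) then have their coefficients in $k\{c\}$.
So all the memberships and inclusions above hold with $k\{c\}$ in place of $R$, and $f$ remains the minimal polynomial of $z$.
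\end{proof}

\begin{corollary}
\label{generic}
Suppose $R\subseteq A=R\{a\}$ are $\Delta$-domains.
\begin{itemize}
\item[(a)] There is a nonzero $g\in A$ such that $A[1/g]$ is flat over $R$.
\item[(b)] There is a nonzero $d\in R$ such that $A\otimes_RF\neq0$ for every homomorphism $s:R\to F$ to a field with $s(d)\neq0$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a presentation.
Part~(a) follows from~(\ref{hyper}).
For~(b), let $d$ be a nonzero coefficient of $g\in R[Y]$.
Then $A[1/g]\otimes_RF$, which is a localisation of $A\otimes_RF$, is free of positive rank over $F[Y,1/g^s]\neq0$.
\end{proof}

\bigskip
\section{$\cD$-Differential fields and the Taylor morphism}
\label{fields}

\noindent
We work in the setting of~\cite[$\S$4]{LM}.
Fix a finite $k$-algebra $B$ all of whose residue fields are $k$, and let $\pi_0,\dots,\pi_t:B\to k$ be the quotient maps by its maximal ideals.
Fix also a $k$-basis $\epsilon_0,\dots,\epsilon_\ell$ of $B$ with $\pi_0(\epsilon_0)=1$ and $\pi_0(\epsilon_j)=0$ for $j>0$.
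Let $\cD$ be the functor $B\otimes_k-$.
If $R$ is a $\Delta$-ring then so is $\cD(R)$, with $\Delta$ acting on the second factor.
We continue to write $\pi_i$ for the induced maps $\cD(R)\to R$.
Since the Jacobson radical of $B$ is nilpotent,
\begin{equation}
\label{nil}
(\pi_0,\dots,\pi_t):\cD(R)\to R^{t+1}\quad\text{is surjective with nilpotent kernel.}
\end{equation}
In particular, an element of $\cD(R)$ is a unit if all its images under the $\pi_i$ are units.

\begin{definition}
A {\em $\cD$-differential field} is a $\Delta$-field $K$ with a $\Delta$-homomorphism $e:K\to\cD(K)$ such that $\pi_0\circ e=\id$.
Its {\em operators} $\partial_0=\id,\partial_1,\dots,\partial_\ell$ are defined by $e(u)=\sum_j\epsilon_j\otimes\partial_ju$.
Its {\em associated endomorphisms} are the $\Delta$-homomorphisms $\sigma_i:=\pi_i\circ e=\sum_j\pi_i(\epsilon_j)\partial_j$, and it is {\em inversive} if these are all surjective.
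\end{definition}

For a tuple $c$ from $K$ we set $\nabla c:=(c,\partial_1c,\dots,\partial_\ell c)$.
As $e$ is a $\Delta$-homomorphism,
\begin{equation}
\label{nabla}
e\big(k\{c\}\big)\subseteq\cD\big(k\{\nabla c\}\big),\quad\text{and so}\quad\sigma_i\big(k\{c\}\big)\subseteq k\{\nabla c\}.
\end{equation}

The next proposition turns partially defined operators into total ones.

\begin{proposition}
\label{extension}
Let $A$ be a $\Delta$-domain, $C$ a nonzero $\Delta$-ring, and $\eta:A\to\cD(C)$ a $\Delta$-homomorphism.
Suppose each $\eta_i:=\pi_i\circ\eta$ takes the nonzero elements of $A$ to non-zero-divisors of $C$.
Then there are an inversive $\cD$-differential field $(M,e)$ and a $\Delta$-homomorphism $T:C\to M$ such that
$$e\circ T\circ\eta_0=\cD(T)\circ\eta.$$
That is, whenever $\eta(u)=\sum_j\epsilon_j\otimes c_j$, we have $\partial_jT(c_0)=T(c_j)$ for all $j$.
\end{proposition}

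\begin{remark}
\label{credittaylor}
The first two paragraphs of the proof involve no derivations, and are essentially the extension argument of~\cite[$\S$4]{MS}.
The map $T$ is the classical Taylor morphism.
Its functoriality goes back at least to Keigher~\cite{keigher}; Gillet~\cite{gillet} uses adjunctions of this kind to study formal smoothness of prolongations; and Le\'on S\'anchez and Tressl~\cite{LT} use the Taylor morphism to obtain differential points from algebraic ones.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{extension}]
The non-zero-divisors of $C$ form a multiplicative set not containing $0$, so some prime ideal avoids them.
It need not be a $\Delta$-ideal.
Let $\rho:C\to\Omega$ be a homomorphism with this kernel, where $\Omega$ is an algebraically closed field of cardinality greater than that of $C$.
The maps $\rho\eta_i:A\to\Omega$ are injective, and $\Omega$ has the same transcendence degree over each of their images.
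So there are automorphisms $\alpha_0=\id,\alpha_1,\dots,\alpha_t$ of $\Omega$ with $\alpha_i\rho\eta_0=\rho\eta_i$.

We lift $\alpha:=(\alpha_0,\dots,\alpha_t):\Omega\to\Omega^{t+1}$ along~(\ref{nil}) to a homomorphism $\lambda:\Omega\to\cD(\Omega)$ satisfying
\begin{equation}
\label{lambda}
\lambda\circ\rho\circ\eta_0=\cD(\rho)\circ\eta.
\end{equation}
This formula defines a lift on the subring $\rho\eta_0(A)$.
By Zorn's Lemma take a maximal extension of it to a lift $\lambda$ on a subring $E\subseteq\Omega$.
Since $\lambda$ takes nonzero elements to units, $E$ is a field.
Let $u\in\Omega$.
If $u$ is transcendental over $E$, we can extend $\lambda$ by sending $u$ to any preimage of $\alpha(u)$.
If $u$ has minimal polynomial $p$ over $E$, then $\alpha(u)$ is a root of $p^\alpha$ at which the derivative of $p^\alpha$ is a unit.
By the ordinary Hensel's Lemma for a nilpotent ideal, $\alpha(u)$ lifts to a root of $p^\lambda$, and we can send $u$ to that root.
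So $E=\Omega$ by maximality.

Now let $w=(w_1,\dots,w_m)$, and make $\Omega[[w]]$ a $\Delta$-ring by letting $\delta_j$ act as $\partial/\partial w_j$.
Applying $\lambda$ to coefficients gives a $\Delta$-homomorphism
$$e:\Omega[[w]]\to\cD(\Omega)[[w]]=\cD\big(\Omega[[w]]\big),$$
where the equality holds because $B$ is finite dimensional.
The map $\pi_i\circ e$ applies $\alpha_i$ to coefficients, so it is an automorphism, and it is the identity for $i=0$.
Let $M:=\Frac\Omega[[w]]$.
Then $e$ takes nonzero elements to units of $\cD(M)$, so it extends to $M$ and makes $M$ an inversive $\cD$-differential field.
Define
$$T(c):=\sum_{\nu\in\mathbb N^m}\rho(\delta^\nu c)\,\frac{w^\nu}{\nu!}\qquad(c\in C).$$
This is a homomorphism by the Leibniz rule, and it commutes with $\Delta$.
As $\eta_0$ and $\eta$ commute with $\Delta$, equation~(\ref{lambda}) gives, for every $u\in A$,
\[
eT\eta_0(u)=\sum_\nu\lambda\rho\eta_0(\delta^\nu u)\,\frac{w^\nu}{\nu!}
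=\sum_\nu\cD(\rho)\big(\delta^\nu\eta(u)\big)\,\frac{w^\nu}{\nu!}
=\cD(T)\big(\eta(u)\big).\qedhere
\]
\end{proof}

\bigskip
\section{A Specialisation Theorem}
\label{specialisation}

\noindent
Formulas are in the language of $k$-algebras with function symbols for $\delta_1,\dots,\delta_m$ and $\partial_1,\dots,\partial_\ell$.

\begin{definition}
A {\em system} $\phi(x,y)$ is a finite conjunction of equations $P(\nabla x,y)=0$, where each $P$ is a $\Delta$-polynomial over $k$.
A formula $\psi(y)$ is a {\em solvability condition} for $\phi$ if, whenever $F$ is a $\cD$-differential field and $F\models\psi(b')$, the system $\phi(x,b')$ has a solution in some $\cD$-differential field extending $F$.
\end{definition}

\begin{theorem}
\label{special}
Suppose $K\subseteq L$ are $\cD$-differential fields with $K$ inversive, $\phi(x,y)$ is a system, and $b$ is a tuple from $K$ such that $\phi(x,b)$ has a solution $a$ in $L$.
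Then $K\models\psi(b)$ for some solvability condition $\psi$ for $\phi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{structure} there are a presentation $(Y,z,f,g)$ of $K\{a\}$ over $K$ and a tuple $c$ from $K$, beginning with $b$, such that $(Y,z,f,g)$ is also a presentation of $k\{c,a\}$ over $k\{c\}$.
Being monic in $Z$ and irreducible over $K(Y)$, the polynomial $f$ is irreducible in $K[Y,Z]$.
Consider the following $\Delta$-subrings of $L$:
$$R:=k\{c\},\quad A:=R\{a\}[1/g],\quad S:=k\{\nabla c\},\quad C_0:=S\{\nabla a,\nabla(1/g)\}.$$
Note that $R\subseteq S\subseteq K$.
By~(\ref{nabla}) we have $e(A)\subseteq\cD(C_0)$, $\sigma_i(A)\subseteq C_0$ and $\sigma_i(R)\subseteq S$.

\begin{claim}
\label{flat}
Each $\sigma_iY$ is algebraically independent over $S$, and there is a nonzero $h\in C_0$ such that $C:=C_0[1/h]$ is flat over $S[\sigma_iY]$ for all $i=0,\dots,t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{flat}]
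The embedding $\sigma_i:L\to L$ maps $K$ onto $K$.
So $\sigma_iY$ is algebraically independent over $K$, and the minimal polynomial of $\sigma_iz$ over $K(\sigma_iY)$ is $f^{\sigma_i}(\sigma_iY,Z)$, whose coefficients lie in $S[\sigma_iY]$.
Therefore
$$A_i:=S[\sigma_iA]=S[\sigma_iY,\sigma_iz,1/\sigma_ig]$$
is free over $S[\sigma_iY,1/\sigma_ig]$, and hence flat over $S[\sigma_iY]$.
Now $A_i$ is a $\Delta$-subring of $C_0$ containing $S$, so by Corollary~\ref{generic}(a) there is a nonzero $h_i\in C_0$ with $C_0[1/h_i]$ flat over $A_i$.
Take $h=h_0\cdots h_t$.
\end{proof}

Let $d\in S$ be given by Corollary~\ref{generic}(b) for the extension $S\subseteq C$.
Consider the following conditions on a tuple $c'$ in a $\cD$-differential field $F$:
\begin{itemize}
\item[(i)] $\nabla c\mapsto\nabla c'$ defines a $\Delta$-homomorphism $s:S\to F$,
\item[(ii)] $s(d)\neq0$, and
\item[(iii)] $f^s$ is irreducible in the polynomial ring $F[Y,Z]$.
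\end{itemize}
They are expressed by a single formula, independent of $F$.
For~(i) this is Fact~\ref{basis}.
For~(ii) and~(iii), note that $d$ and the coefficients of $f\in R[Y,Z]$ are $\Delta$-polynomials in $\nabla c$, and that a factor of $f^s$ has bounded degree and involves only the finitely many variables of $f$.
Let $\psi(y)$ say that $y$ can be extended to a tuple satisfying (i)--(iii).
Then $K\models\psi(b)$, as witnessed by $c$.

To see that $\psi$ is a solvability condition, let $c'$ satisfy (i)--(iii) in $F$, and put $b':=s(b)$.
Use $s$ to form the $\Delta$-rings
$$A':=A\otimes_RF\qquad\text{and}\qquad C':=C\otimes_SF.$$
By~(ii), $C'\neq0$.
The $\Delta$-homomorphisms
$$A\xrightarrow{\ e\ }\cD(C)\to\cD(C')\qquad\text{and}\qquad F\xrightarrow{\ e\ }\cD(F)\to\cD(C')$$
induce the same map on $R=k\{c\}$, because $\partial_jc\otimes1=1\otimes\partial_jc'$ in $C'$ by~(i).
They therefore combine to a $\Delta$-homomorphism $\eta:A'\to\cD(C')$.
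In particular $A'\neq0$.

We check the hypotheses of Proposition~\ref{extension}.
By~(\ref{hyper}), $A'$ is a nonzero localisation of $F[Y,Z]/(f^s)$.
So by~(iii) it is a domain, algebraic over $F[Y]$.
Hence any nonzero $u\in A'$ divides some nonzero $p\in F[Y]$, namely the constant term of an equation of least degree for $u$ over $F[Y]$.
Now $\eta_i(p)$ is the image in $C'$ of $p^{\sigma_i}(\sigma_iY)$, a nonzero element of the polynomial ring $S[\sigma_iY]\otimes_SF=F[\sigma_iY]$.
By Claim~\ref{flat} and base change, $C'$ is flat over this domain.
So $\eta_i(p)$ is a non-zero-divisor, and so is its factor $\eta_i(u)$.

Let $T:C'\to M$ be given by Proposition~\ref{extension}.
By the definition of $\eta$,
$$\partial_jT(1\otimes u)=T(1\otimes\partial_ju)\ \text{ for }u\in F,\qquad\text{and}\qquad\partial_jT(a\otimes1)=T(\partial_ja\otimes1).$$
The first identity says that $u\mapsto T(1\otimes u)$ makes $M$ a $\cD$-differential field extension of $F$.
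The second says that $a':=T(a\otimes1)$ satisfies $\nabla a'=T(\nabla a\otimes1)$.
Since also $b'=T(b\otimes1)$, each equation $P$ of $\phi$ gives
$$P(\nabla a',b')=T\big(P(\nabla a,b)\otimes1\big)=0.$$
Thus $M\models\phi(a',b')$.
\end{proof}

\bigskip
\section{Existentially closed $\cD$-differential fields}
\label{closed}

\noindent
It remains to read off the axioms.

\begin{theorem}
\label{axioms}
A $\cD$-differential field $K$ is existentially closed if and only if
\begin{itemize}
\item[I] $K$ is inversive, and
\item[II] $K\models\forall y\,\big(\psi(y)\to\exists x\,\phi(x,y)\big)$ for every system $\phi$ and every solvability condition $\psi$ for $\phi$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $K$ is existentially closed.
Proposition~\ref{extension}, with $A=C=K$ and $\eta=e$, gives an inversive extension of $K$.
So each equation $\sigma_ix=b$ with $b\in K$ has a solution in $K$, which is~I.
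Condition~II holds by the definition of a solvability condition.

Conversely, suppose I and~II hold.
In $\cD$-differential fields, every existential formula is equivalent to a finite disjunction of formulas $\exists x\,\phi(x,y)$ with $\phi$ a system: pass to disjunctive normal form, replace each inequation $u\neq0$ by $\exists v\,(uv=1)$, and name every subterm by a new variable.
So it suffices to consider a system $\phi(x,b)$, with $b$ from $K$, that has a solution in an extension of $K$.
By~I and Theorem~\ref{special}, $b$ satisfies a solvability condition for $\phi$.
By~II there is a solution in $K$.
\end{proof}

\begin{corollary}[Le\'on S\'anchez and Moosa]
\label{main}
A model companion exists for the theory of $\cD$-differential fields.
\end{corollary}

\begin{proof}
The theory has $\forall\exists$ axioms, and such a theory has a model companion exactly when its existentially closed models form an elementary class~\cite[$\S$8.3]{hodges}.
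Conditions~I and~II are a set of first-order sentences that does not depend on $K$.
\end{proof}

The proof shows that in~II one needs only the solvability conditions given by (i)--(iii) of~$\S$\ref{specialisation}.
Under an existential quantifier, each consists of finitely many equations, one inequation, and the irreducibility of one polynomial.

\bigskip
\section{Two complements}
\label{complements}

\noindent
We first recover the geometric characterisation of~\cite[Theorem~6.1]{LM}.
Let $K$ be an inversive $\cD$-differential field that is differentially closed, that is, existentially closed as a $\Delta$-field.
Let $V\subseteq K^n$ and $W\subseteq K^{(\ell+1)n}$ be irreducible $\Delta$-closed sets, with co-ordinates $x$ and $(x^{(0)},\dots,x^{(\ell)})$, and co-ordinate rings $K\{V\}=K\{x\}/I(V)$ and $K\{W\}$.
Let $\eta:K\{x\}\to\cD(K\{W\})$ be the $\Delta$-homomorphism that extends $e$ and sends $x$ to $\sum_j\epsilon_j\otimes x^{(j)}$.
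Call $(V,W)$ {\em admissible} if $\eta$ vanishes on $I(V)$ and each $\pi_i\circ\eta$ has kernel exactly $I(V)$.
In the notation of~\cite[$\S$5]{LM}, these conditions say that $W\subseteq\tau V$ and that each $\widehat\pi_i(W)$ is $\Delta$-dense in $V^{\sigma_i}$.

\begin{proposition}
A $\cD$-differential field $K$ is existentially closed if and only if it is differentially closed and inversive, and for every admissible $(V,W)$ there is $a\in V$ with $\nabla a\in W$.
\end{proposition}

\begin{proof}
Suppose $K$ is existentially closed, and hence inversive.
If $F$ is a $\Delta$-field extending $K$, then Proposition~\ref{extension}, applied to $e:K\to\cD(K)\subseteq\cD(F)$, embeds $F$ over $K$ in a $\cD$-differential field extending $K$.
So $K$ is differentially closed.
If $(V,W)$ is admissible, apply the same proposition to the map $K\{V\}\to\cD(K\{W\})$ induced by $\eta$.
Then $a:=T(x^{(0)})$ is a point of $V$ in an extension of $K$, and $\nabla a$ is a point of $W$.
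As $V$ and $W$ are defined by finitely many equations, there is such a point in $K$.

The converse is the usual argument, as in~\cite[Theorem~4.6]{MS}.
Let $a$ solve a system $\phi(x,b)$ over $K$ in some extension, and let $V$ and $W$ be the $\Delta$-loci of $a$ and $\nabla a$ over $K$.
By the differential Nullstellensatz, $K\{V\}=K\{a\}$ and $K\{W\}=K\{\nabla a\}$, and $\eta$ is the map $P\mapsto e(P(a))$.
Since the $\sigma_i$ are injective, $(V,W)$ is admissible.
Any $a'\in V$ with $\nabla a'\in W$ solves $\phi(x,b)$.
\end{proof}

Finally, the basis theorem entered the proof of Corollary~\ref{main} only through Fact~\ref{basis}, and there it is merely a convenience.

\begin{remark}
In Theorem~\ref{special} it is enough to have a formula that holds of $c$ and implies~(i).
The proof of Lemma~\ref{structure}, applied over $k$ to the tuple $\nabla c$, supplies one.
By Hilbert's basis theorem, the ideal of relations among $u_1,\dots,u_N$ has generators $q_1,\dots,q_r\in k[v_1,\dots,v_N]$.
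Let $H$ be the product of the $\partial p_j/\partial v_j$.
The formula is
$$q_1(\nabla c')=\dots=q_r(\nabla c')=0\ \wedge\ H(\nabla c')\neq0.$$
Indeed, let $P$ be a $\Delta$-polynomial over $k$ with $P(\nabla c)=0$.
By~(\ref{chain}), some $H^nP$ is congruent, modulo the $\Delta$-ideal generated by the $q_i$, to a polynomial $P^*$ in $v_1,\dots,v_N$ and the later non-leaders.
The values of the latter at $\nabla c$ are algebraically independent over $k[u_1,\dots,u_N]$, and $P^*(\nabla c)=0$.
So $P^*$ lies in the ideal generated by the $q_i$, and therefore $P(\nabla c')=0$.
\end{remark}

\end{document}
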